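# Path-Functional Dependencies of Arbitrary Arity in the Guarded Two-Variable Fragment with Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify satisfiability and finite satisfiability for the guarded two-variable fragment with counting, a database and path-functional dependencies, under all bounds on arity and path length. Both problems are ExpTime-complete for every fixed arity. For unbounded arity, they are ExpTime-complete with paths of length at most two, NExpTime-complete with paths of length at most three, and 2-ExpTime-complete with any larger bound or none.

## 1. Introduction

Objects in a database are often identified by values reached along chains of attributes. A timetable, for instance, may require that a flight be determined by its carrier, its departure time and the city in which its airport of origin lies:

$$\begin{aligned}\forall x\forall y\,\big(&\mathrm{carrier}(x)=\mathrm{carrier}(y)\wedge \mathrm{time}(x)=\mathrm{time}(y)\\&\wedge\ \mathrm{city}(\mathrm{origin}(x))=\mathrm{city}(\mathrm{origin}(y))\to x=y\big).\end{aligned}$$

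Such a constraint is a *path-functional dependency*, a notion due to Weddell [16]. Its *arity* is the number of paths, here three. Its *depth* is the length of the longest path, here two.

These constraints have been much studied in description logics. Calvanese, De Giacomo and Lenzerini [3] obtained an ExpTime bound for identification constraints without paths. Calvanese *et al.* [4] allowed paths of arbitrary roles, and singled out the *local* constraints, in which some path has length one. Toman and Weddell [15] gave conditions under which dependencies can be combined with inverse features in ExpTime.

Our setting is $\mathcal{GC}^2$, the guarded two-variable fragment with counting, whose satisfiability and finite satisfiability problems are ExpTime-complete [7, 13]. Kourtis and Pratt-Hartmann [8] proved that both problems stay in ExpTime when one adds a database and dependencies of arity at most two. They assume that the functions involved have no fixed points. We call this the *strict* semantics; the *liberal* semantics allows fixed points.

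We remove both restrictions. Satisfiability and finite satisfiability are complete for the following classes (Theorem 6.7).

| | depth 1 | depth ≤ 2 | depth ≤ 3 | any larger bound, or none |
|---|---|---|---|---|
| fixed arity, either semantics | ExpTime | ExpTime | ExpTime | ExpTime |
| unbounded arity, strict | ExpTime | ExpTime | NExpTime | 2-ExpTime |
| unbounded arity, liberal | ExpTime | 2-ExpTime | 2-ExpTime | 2-ExpTime |

Thus the theorem of [8] extends to every fixed arity. It fails, unconditionally, for unbounded arity, even with one dependency of depth four and no database. For arity $k$ our algorithm takes time $2^{n^{O(k)}}$, and the exponent must grow linearly with $k$. We also show that local dependencies give NExpTime-complete problems under the strict semantics, and that the data complexity is always in NP.

For the upper bounds we follow [8] in passing to models without short cycles outside the database, and excluding violations by a $\mathcal{GC}^2$-sentence and a test on the database. Their analysis of tours is replaced in Section 3 by a recursion over the connected parts of a violation. This is a form of the rolling-up technique of query answering [6, 14]. The resulting bound for fixed arity is akin to that of Bednarczyk and Rudolph [1] for positive path queries with boundedly many atoms, over unrestricted models. Section 4 analyses violations of small depth, and Section 5 derives the upper bounds.

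Section 6 contains the lower bounds. They exploit the ability of $\mathcal{GC}^2$ to make different functions run along the same edge, so that a path can end at a place which records a digit. Folding paths to compare addresses in a tree is an idea from Lutz's lower bound for conjunctive queries [9]. Keys over concrete domains were used to identify elements with equal addresses in [10].

## 2. Preliminaries

### 2.1. The logics

Signatures consist of unary and binary predicates and a finite set $D$ of constants, which denote distinct elements. These elements are *active*, and we identify them with the constants. All other elements are *passive*.

Formulas of $\mathcal{GC}^2$ use the variables $x,y$ and equality, but no constants. A *guard* is an atom $r(x,y)$ or $r(y,x)$. Quantifiers, including $\exists_{\le C}$, $\exists_{\ge C}$ and $\exists_{=C}$ with $C$ in binary, must be relativized to a guard, except that $\forall$ and $\exists$ may be applied to any formula with at most one free variable. We do not distinguish such formulas from obvious equivalents. A *database* is a finite set of ground literals, and a *diagram* is a complete, consistent database. The diagram of a structure is the set of ground literals true in it.

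We use two known results.

**Theorem 2.1** ([8, Theorems 9.5 and 9.6]). *Satisfiability and finite satisfiability of $\varphi\wedge\Delta$, for a $\mathcal{GC}^2$-sentence $\varphi$ and a database $\Delta$, are in ExpTime.*

**Theorem 2.2** ([14]). *For fixed $\varphi$, both problems are in NP. For some $\varphi$, both are NP-hard.*

Certain binary predicates are *key predicates*. They denote total functions, without fixed points under the strict semantics. This is expressible in $\mathcal{GC}^2$, and in Sections 3–5 we take it to be asserted by $\varphi$.

For a word $p=f_1\cdots f_\ell$ of key predicates, put $p(a)=f_\ell(\cdots f_1(a)\cdots)$, $p^{\le t}=f_1\cdots f_t$ and $p^{>t}=f_{t+1}\cdots f_\ell$. The *$p$-walk from $a$* is the sequence $p^{\le0}(a),\dots,p^{\le \ell}(a)$. A *dependency* is a tuple $\kappa=(p_1,\dots,p_k)$ of such words, called its *paths*. A *violation* of $\kappa$ is a pair $a\ne b$ with $p_i(a)=p_i(b)$ for all $i$, and $\kappa$ holds if it has none. We assume that paths are non-empty, since otherwise $\kappa$ is valid.

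An instance of $\mathcal{GC}^2\mathcal{DK}$ is a conjunction $\varphi\wedge\Delta\wedge K$, where $K$ is a finite set of dependencies. Its size is denoted by $n$.

In [8], ground literals and dependencies may also occur as subformulas. As in [8, Lemma 2.1], we can choose truth values for these. For each dependency declared false, we record the walks of a violation in $\Delta$, choosing old or new constants for their elements. This yields exponentially many instances of polynomial size, so the table applies to that syntax too.

### 2.2. Graphs of structures

Distinct elements are *linked* if some binary predicate relates them in some order, and *key-linked* if some key predicate does. They are *adjacent* if they are linked or both active. Graph-theoretic terms refer to adjacency. A structure is *$L$-quasi-acyclic* if no passive element lies on a cycle of length at most $L$.

The next lemma is essentially [14, Lemma 13]. We prove it in the form needed here, using groups of large girth as in [11].

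**Lemma 2.3.** *For every structure $\mathfrak A$ and every $L\geq 3$, some $L$-quasi-acyclic structure $\mathfrak B$ has the same diagram and satisfies the same $\mathcal{GC}^2$-sentences. If $\mathfrak A$ is finite, $\mathfrak B$ can be chosen finite.*

*Proof.* Orient each linked pair of $\mathfrak A$. Take a group $G$ with a generator $\gamma_e$ for each such pair $e$, in which no non-empty reduced word of length at most $2L$ equals $1$. The free group will do. If $\mathfrak A$ is finite, so will some finite quotient, by residual finiteness.

Let $\pi_e$ be the permutation $\xi\mapsto\xi\gamma_e$ of $G$, with the following change if both ends of $e$ are active: $\pi_e(1)=1$ and $\pi_e(\gamma_e^{-1})=\gamma_e$. The domain of $\mathfrak B$ is $A\times G$. The element $(a,\xi)$ satisfies the same atoms as $a$. For $e=(a,b)$, the pair $(a,\xi),(b,\pi_e(\xi))$ satisfies the same atoms as $a,b$. No other pairs are linked. Interpreting each constant $c$ as $(c,1)$ preserves the diagram.

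The projection onto $A$ is surjective, and maps the elements linked to $(a,\xi)$ bijectively to those linked to $a$, preserving atoms. By induction on formulas, the two structures satisfy the same $\mathcal{GC}^2$-sentences.

Suppose a cycle of length at most $L$ has a passive element. It contains a non-empty, non-backtracking walk which is closed or has both ends active, and in which no two consecutive elements are active. The ends have the same second coordinate. Each step multiplies that coordinate by some $\gamma_e^{\pm1}$ or $\gamma_e^{\pm2}$, and consecutive factors do not cancel. This contradicts the choice of $G$. ∎

**Lemma 2.4.** *Let $X$ be a connected set of at most $L-2$ elements in an $L$-quasi-acyclic structure.*

1. *If $a\notin X$, and either $a$ or all of $X$ is passive, then $a$ has at most one neighbour in $X$.*
2. *If all of $X$ is passive, at most one active element has a neighbour in $X$.*

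*Proof.* Otherwise a path in $X$, together with $a$ or with the two active elements, forms a forbidden cycle. ∎

### 2.3. Dependencies and their violations

A *pattern* $Q$ is a finite set of equality-free atoms over a set $V$ of variables, with a *root* $z_0\in V$. The graph joining variables that share an atom must be connected. A pattern may also have two *prongs* $z_1,z_2$. In that case $z_0,z_1,z_2$ are distinct, and $Q$ contains $r(z_1,z_0)$ and $r(z_2,z_0)$ for some $r$.

A *match* is an assignment that satisfies $Q$ and gives the prongs, if any, different values. A structure *avoids* $Q$ if it has no match. A *piece* is a non-empty connected subset of $V\setminus\{z_0\}$. By adding one variable at a time, we can list the pieces in time polynomial in their number and the size of $Q$.

**Lemma 2.5.** *A dependency of arity $k$ and depth $\ell$ is equivalent to the avoidance of at most $\ell$ patterns, each with $O(k\ell)$ atoms and $(2\ell)^{O(k)}$ pieces.*

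*Proof.* For $1\le t\le|p_1|$, form a pattern as follows. Take variables $u,v$. For each of the words $p_1^{\le t},p_2,\dots,p_k$, add two chains of atoms spelling that word, one from $u$ and one from $v$. These use fresh variables and share just their last one. The root is the last variable of the first pair of chains, and its predecessors are the prongs.

In a match the prongs differ, so $u$ and $v$ differ by functionality, and form a violation. Conversely, a violation $a,b$ gives a match for the least $t$ such that $p_1^{\le t}(a)=p_1^{\le t}(b)$.

The graph consists of $k$ internally disjoint paths from $u$ to $v$, of length at most $2\ell$. A connected set meets the interior of each in an interval or the complement of an interval. This gives the bound on pieces. ∎

## 3. Encoding violations in $\mathcal{GC}^2$

Fix a pattern $Q$. For a piece $Y$, let $N(Y)$ be the set of variables outside $Y$ with a neighbour in $Y$, and let $\partial Y$ be the set of variables in $Y$ with a neighbour outside $Y$. Both are non-empty. Let $Q_Y$ consist of the atoms with a variable in $Y$. An *$a$-match of $Y$* is an assignment on $Y\cup N(Y)$ that satisfies $Q_Y$ and maps all of $N(Y)$ to $a$. It is subject to no condition on the prongs.

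Introduce a unary predicate $R_Y$, intended to hold of $a$ when $Y$ has an $a$-match, and define two quantifier-free formulas.

- For $v\in Y$, take the atoms of $Q_Y$ whose variables lie in $N(Y)\cup\{v\}$, and replace every variable by $x$. Their conjunction with $R_{Y'}(x)$, for all components $Y'$ of $Y\setminus\{v\}$, is $\mathrm{stay}_{Y,v}(x)$.
- Take the atoms of $Q_Y$ whose variables lie in $N(Y)\cup\partial Y$, and replace the variables of $N(Y)$ by $x$ and those of $\partial Y$ by $y$. Their conjunction with $R_{Y'}(y)$, for all components $Y'$ of $Y\setminus\partial Y$, is $\mathrm{move}_Y(x,y)$.

The latter contains a guard. If $Y$ contains a prong, that prong lies in $\partial Y$, and $r(y,x)$ is such a guard. We write, for all pieces $Y$ and all $v\in Y$,

$$\forall x\,(\mathrm{stay}_{Y,v}(x)\to R_Y(x)),\qquad \forall x\,(\exists y\,\mathrm{move}_Y(x,y)\to R_Y(x)).\tag{3.1}$$

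For all pieces $Y,Y'$, possibly equal, that each contain a prong, we define further unary predicates:

$$\begin{gathered}\forall x\,(U_Y(x)\leftrightarrow\exists y\,\mathrm{move}_Y(x,y)),\\ \forall x\,\big(U_{Y,Y'}(x)\leftrightarrow\exists_{\ge2}y\,(\mathrm{move}_Y(x,y)\vee\mathrm{move}_{Y'}(x,y))\big).\end{gathered}\tag{3.2}$$

An assignment *covers* $Y$ if it maps $N(Y)$ to a single element, and that element satisfies $R_Y$. An assignment $g$ on a set $Z\subseteq V$ containing $z_0$ is a *certificate* if the following hold.

1. It satisfies the atoms of $Q$ whose variables lie in $Z$.
2. It covers every component of $V\setminus Z$.
3. If $Q$ has prongs, they do not lie in the same component of $V\setminus Z$, and there are distinct $b_1\in C_1$ and $b_2\in C_2$. Here $C_j=\{g(z_j)\}$ if $z_j\in Z$. Otherwise $C_j=\{b:\mathrm{move}_{Y_j}(g(z_0),b)\}$, where $Y_j$ is the component containing $z_j$.

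Under (3.2), the existence of $b_1,b_2$ is a quantifier-free condition on the values of $g$. Put $a=g(z_0)$. If both prongs lie in $Z$, the condition is $g(z_1)\ne g(z_2)$. If neither does, it is $U_{Y_1}(a)\wedge U_{Y_2}(a)\wedge U_{Y_1,Y_2}(a)$. If only $z_1$ does, it is
$$U_{Y_2,Y_2}(a)\vee\big(U_{Y_2}(a)\wedge\neg\mathrm{move}_{Y_2}(a,g(z_1))\big),$$
and the remaining case is symmetric. So a diagram determines which assignments into $D$ are certificates. Also, a quantifier-free formula $\mathrm{cert}_Z(x)$ says that mapping all of $Z$ to $x$ gives a certificate.

Call $Z$ *simple* if $Z=\{z_0\}\cup Z_1\cup Z_2$, where each $Z_j$ is either $\{z_j\}$ or $N(Y)$ for some piece $Y$. If there are no prongs, only $\{z_0\}$ is simple. Let $\Psi_Q$ be the conjunction of (3.1), (3.2) and

$$\forall x\,\neg\mathrm{cert}_Z(x)\qquad\text{for all simple }Z.\tag{3.3}$$

Its size is polynomial in the size of $Q$ and the number of pieces.

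A diagram is *safe* for $Q$ if no assignment into $D$ is a certificate, and it has the following closure property.

> Let $Y$ be a piece and $Z\subseteq Y$. Suppose $g:Z\cup N(Y)\to D$ maps $N(Y)$ to $a$, satisfies the atoms of $Q_Y$ whose variables lie in its domain, and covers every component of $Y\setminus Z$. Then $R_Y(a)$ holds.

Safety can be tested by inspecting at most $(|D|+1)^{|V|}$ assignments for each piece, and as many for certificates.

**Lemma 3.1.** *A structure avoiding $Q$ has an expansion that satisfies $\Psi_Q$ and has a safe diagram.*

*Proof.* Give $R_Y$ its intended meaning, and interpret the other predicates by (3.2). No atom contains variables from two different components of a set, so matches of the components can be combined.

It follows that $\mathrm{stay}_{Y,v}(a)$ yields an $a$-match of $Y$, and that $\mathrm{move}_Y(a,b)$ yields an $a$-match sending $\partial Y$ to $b$. This proves (3.1), and the closure property follows in the same way. Likewise, a certificate would extend to an assignment satisfying $Q$ and sending the prongs, if any, to $b_1$ and $b_2$. That would be a match, so there are no certificates. ∎

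**Lemma 3.2.** *A $(|V|+2)$-quasi-acyclic model of $\Psi_Q$ with a safe diagram avoids $Q$.*

*Proof.* We first show by induction on $|Y|$ that, if $h$ is an $a$-match of $Y$, then $R_Y(a)$ holds. Note that $h$ maps connected subsets of $Y$ to connected sets.

*Case 1: $h(v)=a$ for some $v\in Y$.* Then $h$ restricts to an $a$-match of each component of $Y\setminus\{v\}$. By induction $\mathrm{stay}_{Y,v}(a)$ holds, and (3.1) applies.

*Case 2: $a\notin h(Y)$, and either $a$ or all of $h(Y)$ is passive.* By Lemma 2.4(1), $h$ maps $\partial Y$ to a single element $b$. It therefore restricts to a $b$-match of each component of $Y\setminus\partial Y$. By induction $\mathrm{move}_Y(a,b)$ holds, and (3.1) applies.

*Case 3: $a$ is active, and $Z=Y\cap h^{-1}(D)$ is non-empty.* For each component $Y'$ of $Y\setminus Z$, the set $h(Y')$ is passive and $h(N(Y'))$ is active. By Lemma 2.4(2), the latter is a singleton. By induction $h$ covers $Y'$, and the closure property gives $R_Y(a)$.

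Now suppose $h$ is a match of $Q$, and put $a=h(z_0)$. We choose $Z$ so that $h|_Z$ is a forbidden certificate.

If $a$ is active, take $Z=h^{-1}(D)$. As in Case 3, every component of $V\setminus Z$ is covered.

If $a$ is passive, choose a simple $Z$ as follows. Put $Z_j=\{z_j\}$ if $h(z_j)=a$. Otherwise put $Z_j=N(Y_j)$, where $Y_j$ is the component of $z_j$ in $V\setminus h^{-1}(a)$. Then $h(Z)=\{a\}$, so every component of $V\setminus Z$ is covered. Moreover, each $Y_j$ that was defined is one of these components.

For either choice, if a prong $z_j$ lies outside $Z$, then its component $Y_j$ falls under Case 2 with the element $a$. Thus $h$ is constant on $\partial Y_j$, and $h(z_j)\in C_j$. As $h(z_1)\ne h(z_2)$, the prongs cannot share a component. Hence $h|_Z$ is a certificate, contradicting safety or (3.3). ∎

**Lemma 3.3.** *Let $\mathcal Q$ be a finite set of patterns. The following are equivalent, and remain so if all models are required to be finite.*

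1. *$\varphi\wedge\Delta$ has a model avoiding every $Q\in\mathcal Q$.*
2. *$\varphi\wedge\bigwedge_{Q\in\mathcal Q}\Psi_Q\wedge\Delta^*$ has a model, for some diagram $\Delta^*\supseteq\Delta$ safe for every $Q\in\mathcal Q$.*
3. *For every $L$, some $L$-quasi-acyclic model of $\varphi\wedge\Delta$ avoids every $Q\in\mathcal Q$.*

*Proof.* Use separate new predicates for each pattern. Lemma 3.1 gives (1)⇒(2), Lemmas 2.3 and 3.2 give (2)⇒(3), and (3)⇒(1) is immediate. ∎

## 4. Violations of small depth

For unbounded arity, the preceding encoding uses exponentially many predicates. We now show that polynomially many suffice in two situations. Call $K$ *shallow* if its dependencies have depth at most two under the strict semantics, or depth one under the liberal semantics. Call $K$ *moderate* if the semantics is strict and each dependency is local or has depth at most three. Throughout this section, $K$ is shallow or moderate.

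Let $D^+$ be the set of elements $w(c)$, where $c\in D$ and $w$ is a possibly empty contiguous subword of a path in $K$. This set has polynomial size, and is connected if non-empty. For $\kappa=(p_1,\dots,p_k)\in K$, an element $a$ is *$\kappa$-near* if every $p_i(a)$ lies in $D^+$. A violation is *near* if its elements are, and *far* otherwise.

### 4.1. Near violations

**Lemma 4.1.** *A model of $\kappa$ has at most $|D^+|^k$ $\kappa$-near elements. If $K$ is shallow and the model is $(|D^+|+k+2)$-quasi-acyclic, it has at most $3|D^+|$.*

*Proof.* An element $a$ is determined by the tuple $(p_i(a))_i$, which gives the first bound.

For the second, let $a\notin D^+$ be near. The set $D^+\cup\{p_i^{\le1}(a):i\le k\}$ is connected and omits the passive element $a$. By Lemma 2.4(1), all the $p_i^{\le1}(a)$ equal one element $a'$. If $a'\in D^+$, then $a'$ determines the tuple. Otherwise all the $p_i(a)$ are neighbours of $a'$ in $D^+$, and coincide by the same lemma. So near elements outside $D^+$ have at most $2|D^+|$ tuples. ∎

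We shall guess the part of the model containing these elements. A *chart* $\mathfrak S$ is a finite set $S\supseteq D$ with a partial function $f^{\mathfrak S}$ for each key predicate $f$, subject to two conditions.

- All the values $w^{\mathfrak S}(c)$, for $w,c$ as above, are defined. Let $S^+$ be the set of these values.
- For $\kappa\in K$, let $S_\kappa$ consist of those $\alpha\in S$ for which every $p_i^{\mathfrak S}(\alpha)$ is defined and lies in $S^+$. Distinct members of $S_\kappa$ differ on some $p_i^{\mathfrak S}$.

Using $\lceil\log_2(|S|+1)\rceil$ new unary predicates, we let each element carry either a *name* from $S$ or no name. Several elements may have the same name. Let $\Delta_{\mathfrak S}$ be the database giving each constant $c$ the name $c$. Let $\Theta_{\mathfrak S}$ be a $\mathcal{GC}^2$-sentence, of size polynomial in $n+|S|$, stating the following.

- **(N1)** If $x$ has name $\alpha$ and $f^{\mathfrak S}(\alpha)$ is defined, then $f(x)$ has name $f^{\mathfrak S}(\alpha)$.
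- **(N2)** For each key predicate $f$ and each $\alpha\in S$, no element has two $f$-predecessors named $\alpha$.
- **(N3)** For each $\kappa\in K$, if every $p_i(x)$ has a name in $S^+$, then $x$ has a name in $S_\kappa$.

To write (N3) we use a unary predicate $H_s$ for each suffix $s$ of a path. Here $H_\epsilon$ holds of the elements with names in $S^+$, and $H_{fs}(x)\leftrightarrow\exists y\,(f(x,y)\wedge H_s(y))$.

**Lemma 4.2.** *No model of $\Theta_{\mathfrak S}\wedge\Delta_{\mathfrak S}$ has a near violation. Conversely, every model of $K$ expands to a model of $\Theta_{\mathfrak S}\wedge\Delta_{\mathfrak S}$, for a chart of size polynomial in $n$ and the number of near elements.*

*Proof.* Let $a,b$ be $\kappa$-near and agree on all paths of $\kappa$. By (N1), the elements of $D^+$ have names in $S^+$. By (N3), $a$ and $b$ have names in $S_\kappa$. By (N1), these names agree on all $p_i^{\mathfrak S}$, and so are equal. Hence the $p_1$-walks from $a$ and $b$ carry the same sequence of names. They end at the same element, so applying (N2) backwards along them gives $a=b$.

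Conversely, let $S$ consist of $D^+$ and, for each $\kappa$, all elements on the $p_i$-walks from $\kappa$-near elements. Restrict the key predicates to $S$. Then $S^+=D^+$, and $S_\kappa$ is the set of $\kappa$-near elements, so we have a chart. Name each element of $S$ by itself, and leave all others unnamed. ∎

### 4.2. Far violations

If $\kappa$ has depth three, order its paths so that $p_1=f_1f_2f_3$, and define
$$\mathrm{exit}(a)=\begin{cases}f_3(a)&\text{if }f_2(f_1(a))=a,\\ f_1(a)&\text{otherwise.}\end{cases}$$
Given a unary predicate defined by $\exists y\,(f_1(x,y)\wedge f_2(y,x))$, the graph of this function is quantifier-free.

**Lemma 4.3.** *Let $a,b$ be a far violation of $\kappa\in K$ in a $(2n+2)$-quasi-acyclic structure. Then one of the following holds.*

1. *Both $a$ and $b$ are key-linked to some $m$, and each $p_i$ has a suffix $s_i$ with $p_i(a)=s_i(m)$. If $\kappa$ has depth at most two, we may take $s_i=p_i^{>1}$.*
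2. *All paths of $\kappa$ have the same length $r$. Their walks from $a$ coincide, as do their walks from $b$, and these two walks differ at position $r-1$.*
3. *$\kappa$ has depth three and is not local. The elements $a'=\mathrm{exit}(a)$ and $b'=\mathrm{exit}(b)$ are distinct and key-linked to some $m$. Each $p_i$ has suffixes $s_i,s_i'$ with $p_i(a)=s_i(a')=s_i'(b')=p_i^{>2}(m)$.*
4. *The semantics is liberal, and $a,b$ are key-linked.*

*Proof.* Let $W_i$ be the $p_i$-walk from $a$ followed by the reverse of the $p_i$-walk from $b$. If $W_i$ contains an active element, then $p_i(a)\in D^+$. So some $W_j$ is entirely passive.

Under the liberal semantics, $\kappa$ has depth one. If some $p_i(a)$ is $a$ or $b$, we have (4). Otherwise each $p_i(a)$ is a common neighbour of $a$ and $b$. Since $a$ lies on no cycle of length four, we have (2).

Assume the strict semantics, so that every step of every $W_i$ follows an edge. Let $H$ be the graph induced on the elements of these walks. Its cycles contain only active elements. The elements of $W_j$ therefore induce a tree. As $W_j$ has even length, it contains a simple path $P$ from $a$ to $b$ of even length $2r$. Let $m$ be its midpoint.

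Each edge of $P$ is a bridge of $H$ separating $a$ from $b$. Hence every $W_i$ traverses all these edges, and $r\le|p_i|$. Furthermore, for each element $u$ of $P$, some suffix $s$ of $p_i$ satisfies $p_i(a)=s(u)$.

Suppose the $p_i$-walk from $a$ or $b$ is at $m$ after $t\le3$ steps. It has crossed $r$ bridges, so $t\ge r$. These steps and one half of $P$ form a closed walk with at most two active elements. Its elements induce a tree, so its length $t+r$ is even. Thus
$$t=r\quad\text{or}\quad(r,t)=(1,3).\tag{4.1}$$

If $r=1$, we obtain (1), using (4.1) for its last assertion. If every $p_i$ has length $r$, then every $W_i$ equals $P$, and we obtain (2).

In the remaining case $\kappa$ is not local, its depth is three, and $r=2$. Write $P$ as $a,a',m,b',b$. By (4.1), $p_i(a)=p_i^{>2}(m)$ for all $i$, and we have already found the required suffixes. The $p_1$-walk from $b$ is too short to cross the bridge $\{a,a'\}$. So the $p_1$-walk from $a$ ends on the side of $a'$. If that walk is back at $a$ after two steps, then $f_3(a)=a'$. Otherwise it can cross the bridge only in its first step, and $f_1(a)=a'$. Hence $a'=\mathrm{exit}(a)$, and symmetrically $b'=\mathrm{exit}(b)$. ∎

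We now exclude these four configurations. Introduce a binary predicate $\mathrm{lk}$, with axioms saying that it holds of all key-linked pairs. For suffixes $s,s'$ of paths in $K$, introduce a binary predicate $F_{s,s'}$, and abbreviate $\mathrm{lk}(x,y)\wedge\neg F_{s,s'}(x,y)$ by $E_{s,s'}(x,y)$.

Let $\mathcal P$ be the set of patterns expressing $F_{s,s'}(u,v)\wedge s(u)=s'(v)$, with the equation written as two chains of atoms having a common end. These patterns have no prongs. The graph of each is a cycle, an edge or a vertex, so there are polynomially many pieces. In a model of the axioms that avoids $\mathcal P$,
$$\text{if }a,b\text{ are key-linked and }s(a)=s'(b),\text{ then }E_{s,s'}(a,b).\tag{4.2}$$

Let $\Theta_K$ comprise the axioms for $\mathrm{lk}$, the definitions needed for $\mathrm{exit}$, and the following sentences for each $\kappa\in K$. Here $s_i$ ranges over suffixes of $p_i$.

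- **(F1)** The sentences $\forall x\,\exists_{\le1}y\bigwedge_iE_{p_i,s_i}(y,x)$, for all $(s_1,\dots,s_k)$. If $\kappa$ has depth at most two, we include only the one with $s_i=p_i^{>1}$.
- **(F2)** If all paths have the same length $r$, write $p_i=f_{i,1}\cdots f_{i,r}$. Define unary predicates by $T_0(x)\leftrightarrow\top$ and, for $0<t<r$, by $T_t(x)\leftrightarrow\exists y\,(\bigwedge_if_{i,t}(y,x)\wedge T_{t-1}(y))$. Add $\forall x\,\exists_{\le1}y\,(\bigwedge_if_{i,r}(y,x)\wedge T_{r-1}(y))$.
- **(F3)** If $\kappa$ has depth three and is not local, take a new binary predicate $G$. Add $\forall x\,\exists_{\le1}y\,G(y,x)$ and, for all $(s_1,\dots,s_k)$,
$$\forall x\Big(\exists y\big(\mathrm{exit}(y)=x\wedge\textstyle\bigwedge_iE_{p_i,s_i}(y,x)\big)\to\forall y\big(\bigwedge_iE_{s_i,p_i^{>2}}(x,y)\to G(x,y)\big)\Big).$$
- **(F4)** The sentence $\forall x\,\neg\exists y\bigwedge_iE_{p_i,p_i}(x,y)$.

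The sentence $\Theta_K$ has polynomially many predicates. Its size is at most exponential, and is polynomial if $K$ is shallow.

**Lemma 4.4.** *No $(2n+2)$-quasi-acyclic model of $\Theta_K$ avoiding $\mathcal P$ has a far violation. Conversely, every model of $K$ expands to a model of $\Theta_K$ avoiding $\mathcal P$.*

*Proof.* By (4.2), the four cases of Lemma 4.3 contradict (F1)–(F4) respectively.

Conversely, let $\mathrm{lk}$ hold of exactly the key-linked pairs. Let $F_{s,s'}$ hold of those key-linked pairs $a,b$ with $s(a)\ne s'(b)$. Then $\mathcal P$ is avoided, and $E_{s,s'}(a,b)$ implies $a\neq b$ and $s(a)=s'(b)$. So a failure of (F1) or (F4) would violate $\kappa$. Two witnesses against (F2), traced back through the $T_t$, would give distinct elements agreeing on all paths.

Finally, let $G(a',m)$ hold when some $a$ has $\mathrm{exit}(a)=a'$ and $p_i(a)=p_i^{>2}(m)$ for all $i$. The implications in (F3) are then true. By $\kappa$, the element $m$ determines $a$, and hence $a'$. ∎

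## 5. Complexity of $\mathcal{GC}^2\mathcal{DK}$: upper bounds

**Theorem 5.1.** *Under either semantics, satisfiability and finite satisfiability with dependencies of arity at most $k$ and depth at most $\ell$ are decidable in time $2^{n^{O(1)}(2\ell)^{O(k)}}$. They are therefore in ExpTime for fixed $k$, and in 2-ExpTime in general. For fixed $\varphi$ and $K$, they are in NP.*

*Proof.* Replace $K$ by the patterns of Lemma 2.5 and test condition (2) of Lemma 3.3. The sentence and each diagram have size $n^{O(1)}(2\ell)^{O(k)}$. Enumerate the diagrams, test each for safety, and apply Theorem 2.1.

If $\varphi$ and $K$ are fixed, so are the patterns and the sentences $\Psi_Q$. We can then guess the diagram, test safety in polynomial time, and apply Theorem 2.2. ∎

The same proof covers three common variants of dependencies. To restrict a dependency to a unary predicate, add the corresponding atoms at $u$ and $v$ in Lemma 2.5. To allow partial functions, with agreement requiring definedness, attach to the root a chain spelling $p_1^{>t}$. To replace the conclusion $x=y$ by $q(x)=q(y)$, where $q$ is a prefix of $p_1$, use only the patterns with $t>|q|$.

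For moderate $K$, we must handle long sentences over small signatures. Call a sentence *flat* if it is a Boolean combination of sentences $\forall x\,\theta(x)$, where each $\theta$ is a Boolean combination of atoms in $x$ and formulas $\exists_{\ge C}y\,(\gamma\wedge\beta)$, with $\gamma$ a guard and $\beta$ quantifier-free. The next proof uses the familiar method of counting local configurations by linear equations with sparse solutions; compare [12].

**Lemma 5.2.** *Let $\Phi$ be flat, and let $\Phi\wedge\Delta$ have $s$ predicates. Its satisfiability and finite satisfiability can be decided nondeterministically in time polynomial in $2^s$ and its size.*

*Proof.* The *type* of an element, or of an ordered pair of distinct elements, is the set of atoms it satisfies. Let $T$ be the set of possible types of linked pairs, so $|T|\le2^{4s}$. Write $\tau^{-1}$ for the reverse of $\tau$. Let $C$ be one more than the maximum of $|D|$ and the subscripts in $\Phi$.

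The *profile* $\rho$ of an element $a$ consists of its type and the numbers
$$\rho(\tau)=\min\big(C,\ |\{b:(a,b)\text{ has type }\tau\}|\big)\qquad(\tau\in T).$$
We consider only profiles in which $\rho(\tau)>0$ implies that $\tau$ gives its first element the type specified by $\rho$. The truth of $\Phi$ can be evaluated in polynomial time from the set of realized profiles.

Guess a diagram $\Delta^*\supseteq\Delta$ and a non-empty set $P$ of profiles that makes $\Phi$ true. For each constant $c$, guess $\rho_c\in P$ with the type prescribed by $\Delta^*$. Require $\rho_c(\tau)$ to be at least the number of constants $c'$ for which $(c,c')$ has type $\tau$ in $\Delta^*$. Then perform one of the following tests.

- For satisfiability: whenever some profile in $P$ is positive at $\tau$, some profile in $P$ is positive at $\tau^{-1}$.
- For finite satisfiability: there are rationals $x_\rho>0$ and $y_\tau\ge0$ such that the numbers $m_\tau=y_\tau+\sum_{\rho\in P}x_\rho\rho(\tau)$ satisfy $m_\tau=m_{\tau^{-1}}$, and $y_\tau=0$ unless $\rho(\tau)=C$ for some $\rho\in P$. This is a linear programming problem.

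The profiles realized in a model pass the relevant test. In the finite case, $x_\rho$ counts elements and $y_\tau$ counts the pairs lost by truncation at $C$. To make $P$ small, retain one arbitrary profile, the profiles of the constants, a counterexample to each false subsentence $\forall x\,\theta$, and a profile maximizing $\rho(\tau)$ for each $\tau$. These suffice for the first test. For the second, Carathéodory's theorem expresses the total contribution of the other profiles to $(m_\tau)_\tau$ as a non-negative rational combination of at most $|T|$ of them. Retain also those with positive coefficients.

Conversely, suppose a test succeeds. In the finite case, scale the solution so that all its values are even integers and $x_\rho\ge|D|$. In the other case, put $x_\rho=\aleph_0$ and $y_\tau=0$. For each $\rho$, create $x_\rho$ vertices, each with $\rho(\tau)$ half-edges of type $\tau$. Attach the $y_\tau$ additional half-edges to a vertex with $\rho(\tau)=C$. Choose distinct vertices with the profiles $\rho_c$ for the constants. Pair the half-edges of type $\tau$ with those of type $\tau^{-1}$, starting with the links prescribed by $\Delta^*$. The test ensures that this is possible.

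The resulting multigraph, on a set $W$, may have loops and parallel edges. Orient its edges. Give the prescribed edges the number $0$, and the others distinct positive numbers. Let $J$ be $\mathbb Z$ in the infinite case, and otherwise $\mathbb Z_M$ with $M$ greater than twice every number used. On $W\times J$, give $(u,\xi)$ the type of $u$. For each edge from $u$ to $u'$ of type $\tau$ and number $j$, give every pair $(u,\xi),(u',\xi+j)$ the type $\tau$. Link no other pairs.

No pair is assigned twice, no element is paired with itself, and $(u,\xi)$ has the profile of $u$. Interpreting the constants in $W\times\{0\}$ gives a model of $\Phi\wedge\Delta^*$. ∎

**Theorem 5.3.** *Satisfiability and finite satisfiability of $\varphi\wedge\Delta\wedge K$ are in ExpTime for shallow $K$, and in NExpTime for moderate $K$.*

*Proof.* We claim that the instance has a (finite) model exactly when, for some chart $\mathfrak S$,
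$$\varphi\wedge\Theta_K\wedge\Theta_{\mathfrak S}\wedge\Delta\wedge\Delta_{\mathfrak S}\tag{5.1}$$
has a (finite) model avoiding $\mathcal P$. Moreover, the chart can be taken of exponential size, and of polynomial size if $K$ is shallow.

Given a model of the instance, Lemmas 2.5 and 3.3 provide an $L$-quasi-acyclic one for any $L$. Lemmas 4.1, 4.2 and 4.4 then provide the chart and the expansion. Conversely, a model of (5.1) avoiding $\mathcal P$ may be taken $(2n+2)$-quasi-acyclic by Lemma 3.3. By Lemmas 4.2 and 4.4 it has no violations. All these steps preserve finiteness, which proves the claim.

We decide the condition in the claim by Lemma 3.3(2). If $K$ is shallow, the charts, diagrams and sentences have polynomial size. We enumerate the charts and safe diagrams and apply Theorem 2.1.

If $K$ is moderate, we guess the chart and a safe diagram. The sentences $\Theta_K$ and $\Theta_{\mathfrak S}$ are flat, have at most exponential size, and use polynomially many predicates. The remaining sentences have polynomial size. We flatten them by guessing the truth values of their subsentences and naming subformulas with one free variable by new unary predicates. Lemma 5.2 now applies. ∎

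## 6. Complexity of $\mathcal{GC}^2\mathcal{DK}$: lower bounds

None of our reductions uses a database. Each maps positive instances to formulas with a finite model, and negative instances to formulas with no model. It therefore applies to both problems at once.

### 6.1. Dependencies over definable partial functions

A *step* is a disjunction of formulas $\gamma\wedge\beta$, where $\gamma$ is a guard or $x=y$, and $\beta$ is quantifier-free. Ordinary quantification relativized to a step is expressible in $\mathcal{GC}^2$.

A *virtual dependency* is a tuple of non-empty sequences of steps. When the steps define partial functions, each sequence defines their composite. The virtual dependency holds if no two distinct elements have all composites defined and agree on all of them.

**Lemma 6.1.** *Let $\psi$ be a $\mathcal{GC}^2$-sentence and $\Lambda$ a finite set of virtual dependencies, both without key predicates. Suppose $\psi$ entails that all the steps define partial functions, without fixed points if the semantics is strict. We can compute in polynomial time an instance $\varphi\wedge K$ such that:*

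1. *$K$ has one dependency, with the same path lengths, for each member of $\Lambda$;*
2. *every model of $\varphi\wedge K$ satisfies $\psi$ and $\Lambda$;*
3. *if $\psi$ and $\Lambda$ have a finite model, so does $\varphi\wedge K$.*

*Proof.* Treat each member of $\Lambda$ separately. Replace the $t$-th step $\theta_{i,t}$ of its $i$-th sequence by a fresh key predicate $f_{i,t}$. Let $\chi_{i,0}(x)$ say that all its composites are defined at $x$, and put $\chi_{i,t}(x)=\exists y\,(\theta_{i,t}(y,x)\wedge\chi_{i,t-1}(y))$. Add to $\psi$ the sentences
$$\forall x\forall y\,\big(\theta_{i,t}(x,y)\wedge\chi_{i,t-1}(x)\to f_{i,t}(x,y)\big).$$
Properties (1) and (2) are immediate.

For (3), let $\mathfrak A$ be a finite model, and let $X_{i,t}$ be the extension of $\chi_{i,t}$. The step $\theta_{i,t}$ maps $X_{i,t-1}$ onto $X_{i,t}$. Hence there is an injection $\iota_{i,t}:A\setminus X_{i,t-1}\to A\setminus X_{i,t}$. Take two disjoint copies of $\mathfrak A$, on $A\times\{0,1\}$, which together still satisfy $\psi$. Define
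$$f_{i,t}(a,e)=\begin{cases}(\theta_{i,t}(a),e)&\text{if }a\in X_{i,t-1},\\(\iota_{i,t}(a),1-e)&\text{otherwise.}\end{cases}$$
These functions are total and have no new fixed points. The first path is injective outside $X_{1,0}\times\{0,1\}$, and its values there differ from its values inside that set. So any violation lies inside that set, and within one copy. It would then violate the virtual dependency. ∎

### 6.2. Recording colours in paths

Fix integers $B\ge2$ and $h\ge1$. We use unary predicates for two disjoint sorts, *tokens* and *hubs*, and call all other elements *plain*. Let $\Gamma$ be a $\mathcal{GC}^2$-sentence stating this disjointness and the following.

- The binary predicates $\mathrm{up}$ and $\mathrm{side}$ are partial functions without fixed points.
- For each token $a$, the element $\mathrm{side}(a)$ exists and is plain, and $\mathrm{up}(\mathrm{side}(a))=a$.
- For each hub $m$, the elements $m^1=\mathrm{side}(m)$ and $m^{j+1}=\mathrm{up}(m^j)$, for $1\le j<2B-2$, exist and are plain.

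Put $m^0=m$. If $\mathrm{up}(a)=b$, we call $a$ a *child* of $b$. A token $a$ is *anchored* at a hub $m$ if $\mathrm{up}^h(a)=m$ and, for $0<j<h$, the element $\mathrm{up}^j(a)$ is a token only if $j=1$, and a hub only if $j=h-1$. For $h\le2$ this just means $\mathrm{up}^h(a)=m$.

A *colouring* assigns to some of the tokens a colour in $\{0,\dots,B-1\}^k$. Its domain and each value of each digit are given by quantifier-free formulas. To a colouring we associate a virtual dependency with $k$ sequences of length $2B-2+h$. Step $t$ of sequence $i$ follows $\mathrm{side}$ in two cases:

- from a coloured token with $i$-th digit $j$, when $t$ is odd and $t<2j$;
- from a hub, when $t-h$ is odd.

In all other cases it follows $\mathrm{up}$. First steps are defined only at coloured tokens.

**Lemma 6.2.** *In a model of $\Gamma$ and this virtual dependency, no two tokens anchored at the same hub have the same colour.*

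*Conversely, take a finite structure with disjoint tokens and hubs, in which $\mathrm{up}$ is a partial function without fixed points and $\mathrm{side}$ is empty. Suppose each token is anchored or has $\mathrm{up}^h$ undefined. Adding finitely many plain elements yields a model of $\Gamma$ satisfying the virtual dependency of every colouring that has the above property.*

*Proof.* Follow sequence $i$ from a token $a$ with $i$-th digit $j$, anchored at $m$. The first $2j$ steps alternate between $a$ and $\mathrm{side}(a)$. The next $h$ steps go up to $m$: an intermediate token is left at an even step, and an intermediate hub at step $2j+h$. The remaining steps visit $m^1,m^2,\dots$. The sequence therefore ends at $m^{2(B-1-j)}$, which proves the first assertion.

For the converse, supply all the elements required by $\Gamma$ as distinct new elements. The composites are then defined exactly at anchored coloured tokens, and their values determine both the hub and the colour. ∎

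**Theorem 6.3.** *Under the strict semantics, both problems are NExpTime-hard for local dependencies of depth three.*

*Proof.* We use the following NExpTime-hard problem [2, Section 6.1]. Given a finite set of tiles, horizontal and vertical compatibility relations, and tiles $t_0,\dots,t_{q-1}$, decide whether the torus $\mathbb Z_{2^q}\times\mathbb Z_{2^q}$ has a tiling with $t_i$ at $(i,0)$ for $i<q$.

Take $B=2$ and $h=1$. Add to $\Gamma$ that there is a hub, and that every hub has at least $4^q$ token children. Each token carries a position $(i,j)$, written in $2q$ bits, and one tile, which must be $t_i$ if $j=0$ and $i<q$.

Our first colouring gives each token its position. By Lemma 6.2, it forces each hub to have exactly one token child in each position. Next, for each horizontally incompatible pair $(t,t')$ and each $e\in\{0,1\}$, use the following colouring.

- A token at $(i,j)$ with tile $t$ and $i\equiv e\pmod 2$ has colour $(i,j)$.
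- A token at $(i,j)$ with tile $t'$ and $i\not\equiv e\pmod2$ has colour $(i-1,j)$.

Two children of a hub share a colour precisely when $t'$ follows $t$, with $t$ in a column of parity $e$. Treat vertical incompatibilities likewise.

By Lemma 6.2, every model yields a tiling and every tiling yields a finite model. Both directions survive if we add the one-step sequence $\mathrm{up}$ to each virtual dependency, making it local. Lemma 6.1 completes the reduction. ∎

### 6.3. Simulating alternating machines

Fix a one-tape alternating machine $M$ that halts on all branches, and whose non-halting configurations each have a $0$-successor and a $1$-successor. Suppose that on input $w$ it stays within $N=B^k$ tape squares. Write configurations as words indexed by $\mathbb Z_N$ over an alphabet $\Sigma$, with the state attached to the scanned letter. There are functions $\delta_0,\delta_1:\Sigma^3\to\Sigma$ such that $\delta_d$ computes letter $i$ of the $d$-successor from letters $i-1,i,i+1$.

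Some tokens are designated *cells*. Each cell carries a *position* in $\mathbb Z_N$, written as $k$ digits in base $B$, and a *window* in $\Sigma^3$, whose middle entry is its *letter*. Each hub carries a *direction* in $\{0,1\}$. The cells of a hub are its cell children, and its $d$-children are its hub children of direction $d$. Let $\psi_w$ be the conjunction of $\Gamma$ with sentences stating the following.

- Every hub has at least $N$ cells, all marked with its direction.
- Some hub has only cells whose letters agree, at their positions, with the initial configuration on $w$.
- A hub with a cell whose letter has a universal state has a $0$-child and a $1$-child. For an existential state, it has at least one of the two.
- No cell has a letter with a rejecting state.

Consider three further conditions.

- **(A)** The cells of any hub have distinct positions.
- **(B)** If cells of one hub have positions $i$ and $i+1$, the last two entries of the former's window are the first two of the latter's.
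- **(C)** If a cell of a hub has position $i$ and window $\omega$, then any cell at position $i$ of a $d$-child has letter $\delta_d(\omega)$.

In a model of $\psi_w$ and (A)–(C), each hub spells a word of length $N$, with correct windows. If it spells a reachable non-halting configuration, its $d$-children spell the $d$-successor. By induction on the remaining running time, every reachable configuration spelled by a hub leads to acceptance. So $M$ accepts $w$.

Conversely, an accepting computation tree gives a finite tree of hubs, each with exactly $N$ cells and at most one child of each direction. Once the elements required by $\Gamma$ are added, this satisfies $\psi_w$ and (A)–(C). We call it the *intended model*. It remains to enforce (A)–(C) by dependencies.

**Lemma 6.4.** *There is a constant $c_M\geq 2$ with the following property. Under either semantics, we can compute an instance with one dependency, of arity $k+\lceil\log_Bc_M\rceil$ and depth $2B$, which has a finite model if $M$ accepts $w$ and no model otherwise. The time taken is $O((|w|+k+B)^c)$, with $c$ independent of $M$.*

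*Proof.* Take $h=2$. A colour consists of a tag and a position. The tags are $\mathsf{pos}$, $(\mathsf{win},\alpha,\beta)$ and $(\mathsf{suc},d,\beta)$, for $\alpha,\beta\in\Sigma$ and $d\in\{0,1\}$. Let $c_M$ be their number.

Tokens that are not cells are *probes*, and carry their colours in unary predicates. A cell with position $i$, direction $d$ and window $(\alpha,\beta,\gamma)$ has colour $(\mathsf{suc},d,\beta;\,i)$. We require it to have a probe child of each of the following colours:

$$\begin{array}{ll}
(\mathsf{pos};\,i),\qquad(\mathsf{win},\beta,\gamma;\,i),&\\
(\mathsf{win},\alpha',\beta';\,i-1)&\text{for all }(\alpha',\beta')\ne(\alpha,\beta),\\
(\mathsf{suc},d',\beta';\,i)&\text{for all }d'\text{ and all }\beta'\ne\delta_{d'}(\alpha,\beta,\gamma).
\end{array}$$

Positions of a cell and its child are compared by quantifier-free formulas of size polynomial in $k+B$.

Impose the virtual dependency of this colouring. The probes of a hub's cells are anchored at that hub, as are the cells of its hub children. By Lemma 6.2, all these tokens have distinct colours. A failure of (A), (B) or (C) would repeat a colour with tag $\mathsf{pos}$, $\mathsf{win}$ or $\mathsf{suc}$, respectively. So any model witnesses acceptance.

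In the intended model, give each cell exactly the listed probes, and consider the tokens anchored at one hub. The colour $(\mathsf{pos};i)$ occurs once. Each colour $(\mathsf{win},\alpha,\beta;i)$ comes from cell $i$ or cell $i+1$, but not both. Each colour $(\mathsf{suc},d,\beta;i)$ comes from at most one probe and at most one cell, and by (C) not from both. Lemmas 6.2 and 6.1 now give the result. ∎

**Lemma 6.5.** *Let $B=2$. Under the liberal semantics, we can compute, in time polynomial in $|w|+k$, an instance of depth two which has a finite model if $M$ accepts $w$ and no model otherwise.*

*Proof.* Add to $\psi_w$ that each hub has at most one child of each direction. Give each hub a parity bit, shared by its cells and opposite to that of its hub children.

Given a colouring of cells by $k$ bits and a step $\mu$ defining a partial function on hubs, form a virtual dependency as follows. The first step of sequence $i$ is defined at coloured cells. It stays in place if bit $i$ is $0$, and follows $\mathrm{up}$ otherwise. The second step follows $\mathrm{up}$ from a cell and $\mu$ from a hub. Thus a cell of the hub $m$ is sent to $m$ if bit $i$ is $0$, and to $\mu(m)$ otherwise.

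First take $\mu=\mathrm{side}$. The dependency forbids two cells of one hub to share a colour, and in the intended model it says nothing more. We enforce (A) by colouring cells with their positions. We enforce (B) by one colouring for each $e\in\{0,1\}$ and $\beta,\gamma\in\Sigma$:

- a cell at position $i\equiv e\pmod 2$ whose window ends in $\beta\gamma$ has colour $i$;
- a cell at position $i\not\equiv e\pmod2$ whose window does not begin with $\beta\gamma$ has colour $i-1$.

For (C), fix $d,e\in\{0,1\}$ and $\beta\in\Sigma$. Let $\mu$ exchange each hub of parity $e$ with its $d$-child, if there is one. These pairs are disjoint. Use the following colouring:

- a cell with parity $e$, position $i$ and window $\omega$, where $\delta_d(\omega)\ne\beta$, has colour $i$;
- a cell with parity $1-e$, direction $d$, position $i$ and letter $\beta$ has as its colour the bitwise complement of $i$.

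Given (A), distinct cells of one hub cannot agree on all composites. Nor can cells of two hubs that $\mu$ does not exchange. Coloured cells of two exchanged hubs agree exactly when their colours are complementary, that is, when their positions are equal. As $d,e,\beta$ vary, these dependencies therefore express (C). Apply Lemma 6.1. ∎

**Theorem 6.6.** *Both problems are 2-ExpTime-hard with one dependency of depth four, under either semantics, and with dependencies of depth two under the liberal semantics. Moreover, there is $\varepsilon>0$ such that, for every $k\ge3$ and under either semantics, neither problem is decidable in time $2^{n^{\varepsilon k}}$ for dependencies of arity $k$.*

*Proof.* Alternating space $S(n)\geq n$ equals deterministic time $2^{O(S(n))}$ [5], and for the bounds used here a counter makes all branches halt. So every language in 2-ExpTime is accepted by a machine as above, with $B=2$ and $k$ polynomial in $|w|$. Lemmas 6.4 and 6.5 give the hardness assertions.

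Now fix $k\ge2$. By the time hierarchy theorem, some language is decidable in time $2^{|w|^k}$ but not in time $2^{O(|w|^{k-1})}$. It is accepted by a machine $M$ in alternating space $O(|w|^k)$. Take $B$ to be a constant multiple of $|w|$, large enough that $B\ge c_M$ and that $B^k$ bounds the space. Lemma 6.4 gives instances of arity $k+1$ and size $n=O(|w|^c)$. These cannot be decided in time $2^{n^{(k-1)/c}}$. Since $k-1\ge(k+1)/3$, we may take $\varepsilon=1/(3c)$. ∎

Large counting subscripts were needed only to keep the depth constant. With $B=2$, we may instead require below each hub a binary tree of height $k$, with plain inner nodes and the hub's cells as leaves, and take $h=k+1$ in Lemma 6.4. The same tokens are anchored at each hub. So for unbounded depth, 2-ExpTime-hardness holds with one dependency and subscripts at most two.

Recalling that both problems are ExpTime-hard for $\mathcal{GC}^2$ alone, we obtain our main result from Theorems 5.1, 5.3, 6.3 and 6.6.

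**Theorem 6.7.** *Let $k,\ell\in\{1,2,\dots\}\cup\{\infty\}$. Consider the satisfiability and finite satisfiability problems for $\mathcal{GC}^2$ with a database and path-functional dependencies of arity at most $k$ and depth at most $\ell$.*

1. *If $k$ is finite, both are ExpTime-complete, under either semantics.*
2. *If $k=\infty$ and the semantics is strict, both are ExpTime-complete for $\ell\le2$, NExpTime-complete for $\ell=3$, and 2-ExpTime-complete for $\ell\ge4$. Restricted to local dependencies, both are NExpTime-complete for every $\ell\ge3$.*
3. *If $k=\infty$ and the semantics is liberal, both are ExpTime-complete for $\ell=1$, and 2-ExpTime-complete for $\ell\ge2$.*
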